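\documentclass[oneside,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\rp}{\R^d\setminus\{0\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\is}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Stochastic recursions with heavy tailed inputs]
{Short proofs of the tail asymptotics and the stable limit theorem for
multivariate stochastic recursions with heavy tailed inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Markov chain $X_n=\Phi(A_nX_{n-1},B_n(X_{n-1}))$ on $\R^d$, where
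$\Phi$ is positively homogeneous, the pairs $(A_n,B_n)$ are i.i.d.\ and the
input is $\alpha$-regularly varying. Buraczewski, Damek and Mirek proved that,
under a contraction condition, the stationary measure is $\alpha$-regularly
varying. We give a short proof of this theorem. It rests on an exact identity
that reduces the tail of the stationary measure to the tail of a single step
of the chain. The accompanying stable limit theorem is then obtained from a
scalar recursion, with no spectral theory. Several of the original hypotheses
are not needed, and the condition for the tail measure to be nonzero is
corrected.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $|\cdot|$ be any norm on $\R^d$, and let $\Phi:\R^d\times\R^d\to\R^d$ be a
continuous map with $\Phi(tx,ty)=t\Phi(x,y)$ for $t>0$. Let $(A_n,B_n)$ be
independent copies of a pair $(A,B)$ consisting of a random $d\times d$ matrix
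and a random continuous map of $\R^d$ such that
\[
B(x)=B^1+B^2(x),\qquad |B^2(x)|\le B^3|x|^{\delta_0}.
\]
Here $B^1\in\R^d$ and $B^3\ge0$ are random, $\delta_0\in[0,1)$ is fixed, and
$0^0=1$. Put $\Phi_n(x)=\Phi(A_nx,B_n(x))$. We shall work with the two chains
\begin{equation}\label{rec}
X_n^x=\Phi_n(X_{n-1}^x),\qquad W_n^x=\Phi(A_nW_{n-1}^x,0),\qquad X_0^x=W_0^x=x,
\end{equation}
and we abbreviate $X_n^0$ to $X_n$. The basic examples are the affine recursion
$X_n=A_nX_{n-1}+B_n^1$ and the extremal recursion
$X_n=\max\{A_nX_{n-1},B_n^1\}$.

Following \cite{BDM}, the chain $\{X_n^x\}$ is called
\emph{$\gamma$-geometric} if, for some $C<\infty$ and $0<\rho<1$,
\begin{equation}\label{geom}
\E|X_n^x-X_n^y|^\gamma\le C\rho^n|x-y|^\gamma,\qquad n\ge0,\ x,y\in\R^d .
\end{equation}
Fix $\alpha>0$ and a slowly varying function $L_b$, and write
$u(t)=t^\alpha L_b(t)$. A random vector $V$ is \emph{$\alpha$-regularly varying
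with tail measure $\Lambda$} if $\Lambda$ is a Radon measure on $\rp$, possibly
zero, and
\begin{equation}\label{rv}
\lim_{t\to\infty}u(t)\,\E f(V/t)=\is f\Lambda:=\int f\,d\Lambda,
\qquad f\in C_c(\rp).
\end{equation}
Functions on $\rp$ are always extended by $f(0)=0$. Since
$u(rt)/u(t)\to r^\alpha$, a tail measure is $\alpha$-homogeneous. In polar
coordinates it therefore equals $r^{-1-\alpha}dr\,\sigma_\Lambda(d\omega)$ for a
finite measure $\sigma_\Lambda$ on the unit sphere $\Sd$, its \emph{spherical
measure}. If $B^1$ has tail measure $\Lambda_b$, we define $\alpha$-homogeneous
measures $\Gamma_k$ on $\rp$ by
\[
\is f{\Gamma_1}=\int f(\Phi(0,y))\,\Lambda_b(dy),\qquad
\is f{\Gamma_{k+1}}=\int\E f(W_k^x)\,\Gamma_1(dx).
\]

\medskip

The main theorem of Buraczewski, Damek and Mirek \cite[Theorem 1.7]{BDM} will be
proved in the following form.

\begin{thm}\label{thm:tail}
Suppose that
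\begin{itemize}
\item $B^1$ is $\alpha$-regularly varying with tail measure $\Lambda_b$;
\item \eqref{geom} holds for some $\gamma>\alpha$;
\item in the case $\delta_0=0$, $\E(B^3)^{\alpha+\eps_0}<\infty$ for some
$\eps_0>0$.
\end{itemize}
Then $\{X_n^x\}$ has exactly one stationary measure $\nu$. A vector $X$ with law
$\nu$ is $\alpha$-regularly varying with tail measure
$\Lambda^1=\sum_{k\ge1}\Gamma_k$. More generally,
\begin{equation}\label{limit}
\lim_{t\to\infty}u(t)\,\E f(X/t)=\is f{\Lambda^1}
\end{equation}
for every bounded Borel function $f$ which vanishes near $0$ and is continuous
$\Lambda^1$-almost everywhere. In particular,
$u(t)\P[|X|>t]\to c:=\Lambda^1\{|x|>1\}$. Finally, $\Lambda^1\ne0$ if and only
if
\begin{equation}\label{nonzero}
\Lambda_b\{y:\Phi(0,y)\ne0\}>0 .
\end{equation}
\end{thm}

\begin{rem}
In \cite{BDM} it is also assumed that $\E\|A\|^\beta<\infty$ for some
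$\beta>\alpha$, that $B^3$ satisfies a moment condition when $\delta_0>0$, and
that $L_b$ and $1/L_b$ are locally bounded. We need none of this.

One assertion of \cite{BDM} has to be corrected. It is stated there that
$\Lambda^1\neq0$ whenever $\Lambda_b\neq0$ and $\P[\Phi(0,B^1)\ne0]>0$. For a
counterexample take $d=1$, $\Phi=\max$, $A=1/2$, $B^2=0$ and $B^1=2-R$, where
$\P[R>t]=t^{-\alpha}$ for $t\ge1$. All hypotheses of \cite{BDM} hold, but $X_n$
never leaves $[0,1]$, so $\Lambda^1=0$. The argument given in \cite{BDM} in
fact uses \eqref{nonzero}, which by Theorem \ref{thm:tail} is the exact
condition.
\end{rem}

For the affine recursion, the regime in which the tail comes from $B$ rather than
from $A$ (as it does in \cite{K,G}) was treated by Grincevi\v cius \cite{Gri} and
Grey \cite{Gr} on the line. Multivariate versions are due to Resnick and
Willekens \cite{RW}, Hult and Samorodnitsky \cite{HS}, and Hay, Rastegar and
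Roitershtein \cite{HRR}; see also the book \cite{Book}. Damek and Dyszewski
\cite{DD} adapted Grey's comparison method to Lipschitz maps of the line for
which $A$ and $B$ have comparable tails.

The multivariate proofs in \cite{HS} and \cite{BDM} have two stages. First, every
finite sum or iterate is shown to be regularly varying. In \cite{BDM} this takes
a Breiman lemma, a lemma on joint regular variation, and an induction. Second,
the remainder is estimated uniformly. The proof below dispenses with the first
stage. Put $Z=X_1=\Phi(0,B_1(0))$. For bounded Lipschitz $f$ with $f(0)=0$, the
Markov property gives
\[
\E f(X)=\sum_{k\ge0}\big(\E f(X_{k+1})-\E f(X_k)\big)=\E g(Z),\qquad
g(x)=\sum_{k\ge0}\E\big[f(X_k^x)-f(X_k)\big].
\]
Only one regularly varying vector, $Z$, appears on the right. After rescaling,
the theorem becomes a matter of dominated convergence, and the formula for
$\Lambda^1$ comes with it.

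The function $g$ is the classical solution of the Poisson equation, used for
central limit theorems for iterated random maps, e.g.\ in \cite{WW}. The
telescoping of the iterates, and the use of H\"older's inequality in Step 3 of
the proof, are taken from \cite{BDM}. Our contribution is to make the passage to
the limit in the identity $\E f(X)=\E g(Z)$ itself.

\medskip

Let $\mu$ denote the law of $A$, and $[\supp\mu]$ the semigroup generated by its
support. The next statement is \cite[Theorem 1.10]{BDM}, without the assumption
made there on the growth of $\E\|A_1\cdots A_n\|^\alpha$.

\begin{thm}\label{thm:series}
In the situation of Theorem \ref{thm:tail}, let $\Phi(x,0)=x$ for all
$x\in[\supp\mu]\cdot\Phi[\{0\}\times\supp\Lambda_b]$. Then
$\is f{\Gamma_{k+1}}=\E\is{f\circ A_k\circ\dots\circ A_1}{\Gamma_1}$. Moreover
$\sigma_{\Lambda^1}=\sum_{k\geq1}\sigma_{\Gamma_k}$, and for $f\in C(\Sd)$
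\begin{equation}\label{spherical}
\int f\,d\sigma_{\Gamma_{k+1}}
=\E\int f\Big(\frac{A\omega}{|A\omega|}\Big)|A\omega|^\alpha\,
\sigma_{\Gamma_k}(d\omega),
\end{equation}
the integrand being $0$ when $A\omega=0$.
\end{thm}

We turn to the sums $S_n^x=X_1^x+\dots+X_n^x$. Let $0<\alpha<2$, and put
\[
a_n=\inf\{t>0:\P[|X|>t]\le1/n\},\qquad W(x)=\sum_{k\ge1}W_k^x,\qquad
h_v(x)=\E e^{i\is v{W(x)}} .
\]
The centering is $d_n=n\,\E\tau(X/a_n)$, where
\[
\tau(x)=0\ \text{ if }\alpha<1,\qquad
\tau(x)=\frac{x}{1+|x|^2}\ \text{ if }\alpha=1,\qquad
\tau(x)=x\ \text{ if }\alpha>1 .
\]

\begin{thm}\label{thm:LT}
Assume the hypotheses of Theorem \ref{thm:tail} with $0<\alpha<2$, and
\eqref{nonzero}. For every $x\in\R^d$, the vectors $a_n^{-1}S_n^x-d_n$ converge
in law to an $\alpha$-stable vector with characteristic function
$\exp C_\alpha(v)$, where
\[
C_\alpha(v)=\frac1c\int\Big(\big(e^{i\is vy}-1\big)h_v(y)-i\is v{\tau(y)}\Big)
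\,\Lambda^1(dy).
\]
For $t>0$ we have $C_\alpha(tv)=t^\alpha C_\alpha(v)$ if $\alpha\ne1$, and
\[
C_1(tv)=tC_1(v)-\frac{it\log t}{c}\int\is v\omega\,\sigma_{\Lambda^1}(d\omega).
\]
If in addition $\Phi(y,0)=y$ for all $y\in[\supp\mu]\cdot\supp\nu$, and
$\Phi[\{0\}\times\supp\sigma_{\Lambda_b}]$ spans $\R^d$, then
$\Re C_\alpha(v)<0$ for all $v\ne0$.
\end{thm}

This is \cite[Theorem 1.16]{BDM}, where $\Phi$ is also assumed Lipschitz and
$B^2$ bounded. The proof given there relies on the spectral theory of perturbed
Markov operators, as in \cite{GL,M}, from which the function $h_v$ also
originates. We use instead the increments of the characteristic functions of
$S_k$. This device appears in the work of Bartkiewicz, Jakubowski, Mikosch and
Wintenberger \cite{BJMW}, who build on Jakubowski \cite{J}, and in that of
Matsui, Mikosch and Wintenberger \cite{MMW}. There it is applied within blocks,
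under mixing and anti-clustering conditions. Here no blocks are needed, and
$\alpha=1$ requires no separate argument.

Besides elementary probability, we use the portmanteau theorem, L\'evy's
continuity theorem, and Potter's bound \cite[Theorem 1.5.6]{BGT}: for each
$\delta>0$ there is $t_0$ such that
\begin{equation}\label{potter}
L_b(t)/L_b(r)\le2\max\{(t/r)^\delta,(r/t)^\delta\},\qquad r,t\ge t_0 .
\end{equation}
The letter $C$ denotes finite constants that may change from line to line.

\section{Tails of the stationary measure}

We begin with two remarks on the chains \eqref{rec}. If $y_t/t\to y$ as
$t\to\infty$, then $B_k(y_t)=o(t)$, so
$\Phi_k(y_t)/t=\Phi(A_ky_t/t,B_k(y_t)/t)\to\Phi(A_ky,0)$. By induction,
\begin{equation}\label{scale}
\lim_{t\to\infty}X_k^{tx}/t=W_k^x\quad\text{a.s.}
\end{equation}
Hence \eqref{geom}, Jensen's inequality and Fatou's lemma give, for
$0<s\le\gamma$,
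\begin{equation}\label{contr}
\E|X_k^x-X_k^y|^s+\E|W_k^x-W_k^y|^s\le C\rho^{ks/\gamma}|x-y|^s .
\end{equation}
Note also that $W_k^0=0$ and $W_k^{rx}=rW_k^x$ for $r>0$.

The first lemma is the usual construction by backward iteration (see \cite{DF}).

\begin{lem}\label{lem:stat}
Assume \eqref{geom}, and let $\E|Z|^s<\infty$ for some $0<s\le\gamma$. Then there
is exactly one stationary measure $\nu$, the law of $X_k^x$ tends to $\nu$ for
every $x$, and $\sup_k\E|X_k|^s<\infty$.
\end{lem}

\begin{proof}
The vector $Y_k=\Phi_1\circ\dots\circ\Phi_k(0)$ has the law of $X_k$.
Conditioning on $\Phi_{k+1}(0)$ and using \eqref{contr}, we get
$\E|Y_{k+1}-Y_k|^s\le C\rho^{ks/\gamma}\E|Z|^s$. So $Y_k$ converges in $L^s$,
which gives the moment bound. By \eqref{geom}, the law $\nu$ of the limit is the
limit law of every $X_k^x$. It is stationary because $\Phi_1$ is continuous. If
$\nu'$ is stationary and $f$ is bounded and continuous, then
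$\nu'(f)=\int\E f(X_k^x)\,\nu'(dx)\to\nu(f)$, so $\nu'=\nu$.
\end{proof}

The second lemma is a routine dominated convergence statement, and it is the only
fact about regular variation that we need.

\begin{lem}\label{lem:dom}
Let $V$ satisfy \eqref{rv}, and let $0<a<\alpha<b$. Then $\E|V|^a<\infty$. Suppose
that $t_n\to\infty$, that Borel functions $g_n$ converge locally uniformly on
$\R^d$ to a continuous function $g$, and that
\begin{equation}\label{dom}
|g_n(x)|\le C|x|^a\ \text{ for }|x|\ge1,\qquad
|g_n(x)|\le C(|x|^b+t_n^{-b})\ \text{ for }|x|\le1 .
\end{equation}
Then $g$ is $\Lambda$-integrable and $u(t_n)\,\E g_n(V/t_n)\to\is g\Lambda$.
\end{lem}

\begin{proof}
Put $w(x)=\min\{|x|^a,|x|^b\}$ and $\delta=\frac12\min\{\alpha-a,b-\alpha\}$.
Take $t_0$ so large that \eqref{potter} holds and $u(r)\P[r\le|V|<2r]\le C$ for
$r\ge t_0$. For $t\ge t_0$ and $j\in\Z$ with $2^jt\ge t_0$,
\[
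u(t)\,\E\big[w(V/t)\one_{\{2^j\le|V|/t<2^{j+1}\}}\big]
\le C\min\{2^{ja},2^{jb}\}\,\frac{u(t)}{u(2^jt)}\le C2^{-\delta|j|}.
\]
The other dyadic shells lie in $\{|V|<2t_0\}$, and together they contribute at
most $u(t)(2t_0/t)^b$, which tends to $0$. In particular $\E|V|^a<\infty$.

Let $\psi\in C_c(\rp)$, $0\le\psi\le1$, be equal to $1$ for
$2^{-N}\le|x|\le2^N$. Since $|\psi g_n-\psi g|\le o(1)\psi$, \eqref{rv} gives
$u(t_n)\E(\psi g_n)(V/t_n)\to\is{\psi g}\Lambda$. Since
$|g_n|\le C(w+t_n^{-b})$, the estimate above gives
\[
\limsup_{n\to\infty}u(t_n)\,\E\big|((1-\psi)g_n)(V/t_n)\big|\le C2^{-\delta N}.
\]
Finally $|g|\le Cw$, and $w$ is $\Lambda$-integrable by homogeneity. Let
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
\emph{Step 1: the tail of $Z$.} The vector $B(0)$ has tail measure $\Lambda_b$.
Indeed, $B(0)=B^1$ if $\delta_0>0$. If $\delta_0=0$, let $f\in C_c(\rp)$ have
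modulus of continuity $\omega_f$, and let $K\subset\rp$ be a compact
neighbourhood of $\supp f$. For small $\eps$,
\[
|f(B(0)/t)-f(B^1/t)|\le2\|f\|_\infty\one_{\{B^3>\eps t\}}
+\omega_f(\eps)\one_{\{B^1/t\in K\}} .
\]
Here $u(t)\P[B^3>\eps t]\to0$ and $u(t)\P[B^1/t\in K]=O(1)$, which proves the
claim. For $f\in C_c(\rp)$, the function $f(\Phi(0,\cdot))$ is bounded,
continuous and zero near $0$. So by Lemma \ref{lem:dom}, $Z$ has tail measure
$\Gamma_1$, and hence finite moments of all orders $s<\alpha$. Lemma
\ref{lem:stat} now yields $\nu$, and $\sup_k\E|X_k|^s<\infty$ for $s<\alpha$.

\medskip

\emph{Step 2: the identity.} Let $f\ge0$ be bounded, Lipschitz, and zero on
$\{|x|\le2\eta\}$ for some $\eta>0$. Fix $0<a<\min\{1,\alpha\}$, so that
$|f(z)-f(y)|\le C|z-y|^a$. Define
\[
g_t(x)=\sum_{k\ge0}\E\big[f(X_k^{tx}/t)-f(X_k/t)\big].
\]
The $k$-th term vanishes at $x=0$. By \eqref{contr} it is $a$-H\"older in $x$,
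with constant $C\rho^{ka/\gamma}$ independent of $t$. Thus the $g_t$ are
equicontinuous and $|g_t(x)|\le C|x|^a$. By \eqref{scale} and dominated
convergence they tend, pointwise and therefore locally uniformly, to the
continuous function
\[
g(x)=\sum_{k\ge0}\E f(W_k^x).
\]
The chain started from an independent copy of $Z$ has at time $k$ the law of
$X_{k+1}$. As $\E|Z|^a<\infty$, Fubini's theorem gives
\begin{equation}\label{identity}
\E g_t(Z/t)=\sum_{k\ge0}\big(\E f(X_{k+1}/t)-\E f(X_k/t)\big)=\E f(X/t).
\end{equation}

\medskip

\emph{Step 3: the bound near the origin.} If $|y|\le\eta$, then $f(z)-f(y)=0$
unless $|z-y|>\eta$. Hence for all $y,z$,
\[
|f(z)-f(y)|\le C|z-y|^\gamma+C|z-y|^a\one_{\{|y|>\eta\}} .
\]
Take $z=X_k^{tx}/t$ and $y=X_k/t$. We have
$\E|z-y|^\gamma\le C\rho^k|x|^\gamma$, and $\P[|y|>\eta]\le Ct^{-s}$ for any fixed
$s<\alpha$, uniformly in $k$. Applying H\"older's inequality to the second term
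and summing over $k$, we obtain
\[
|g_t(x)|\le C|x|^\gamma+C|x|^a\,t^{-s(1-a/\gamma)} .
\]
The number $b=a+s(1-a/\gamma)$ is a convex combination of $\gamma$ and $s$, with
weights that are positive and independent of $s$. So $\alpha<b<\gamma$ when $s$
is close to $\alpha$. Since $|x|^at^{a-b}\le\max\{|x|,1/t\}^b$, we conclude that
$|g_t(x)|\le C(|x|^b+t^{-b})$ for $|x|\le1$.

\medskip

\emph{Step 4: conclusion.} By Steps 2 and 3, Lemma \ref{lem:dom} applies to $Z$
and $g_{t_n}$ for every sequence $t_n\to\infty$. Together with \eqref{identity}
it gives
\[
\lim_{t\to\infty}u(t)\,\E f(X/t)=\is g{\Gamma_1}=\sum_{k\ge1}\is f{\Gamma_k}
=\is f{\Lambda^1}<\infty .
\]
By linearity this holds for all bounded Lipschitz $f$ vanishing near $0$.
Consequently, if $\psi\ge0$ is such a function, the finite measures
$u(t)\psi(x)\P[X/t\in dx]$ converge weakly to $\psi\Lambda^1$. Given $f$ as in the
theorem, choose $\psi=1$ on $\supp f$; the portmanteau theorem yields
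\eqref{limit}. We may take $f=\one_{\{|x|>1\}}$, because a homogeneous Radon
measure does not charge $\Sd$. Finally, $\Lambda^1\ne0$ if and only if
$\Gamma_1\neq0$, which is \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
The measure $\Gamma_1$ is carried by $\Phi[\{0\}\times\supp\Lambda_b]$. For $x$ in
this set, induction gives $W_k^x=A_k\cdots A_1x$ a.s. This is the formula for
$\Gamma_{k+1}$, and it shows that
$\is F{\Gamma_{k+1}}=\E\is{F\circ A}{\Gamma_k}$. For
$F(x)=f(x/|x|)\one_{\{|x|>1\}}$ the last equality, written in polar coordinates,
is \eqref{spherical}. The formula for $\sigma_{\Lambda^1}$ follows from
$\Lambda^1=\sum_k\Gamma_k$.
\end{proof}

\section{The limit theorem}

We now assume the hypotheses of Theorem \ref{thm:LT}. Fix $v\in\R^d$ and put
\[
\chi(x)=e^{i\is vx},\qquad q=\min\{1,\gamma\},\qquad
F_{k,t}(x)=\E\chi(S_k^{tx}/t),
\]
with $S_0^x=0$. Observe that $1+q>\alpha$. By \eqref{contr}, the series $W(x)$
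converges a.s.\ and $\E|W(x)|^\gamma\le C|x|^\gamma$. Since
$|\chi(x)-\chi(y)|\le C|x-y|^q$ and $|\cdot|^q$ is subadditive, \eqref{contr}
also gives, uniformly in $k$ and $t$,
\begin{equation}\label{holder}
|F_{k,t}(x)-F_{k,t}(y)|+|h_v(x)-h_v(y)|\le C\min\{1,|x-y|^q\}.
\end{equation}
The next lemma says that a large starting point merely multiplies the
characteristic function by $h_v$.

\begin{lem}\label{lem:factor}
For every $x$, $F_{k,t}(x)-h_v(x)F_{k,t}(0)\to0$ as $\min\{k,t\}\to\infty$.
\end{lem}

\begin{proof}
For $k\geq m$, the Markov property at time $m$ and \eqref{holder} give
\[
\big|F_{k,t}(x)-F_{k-m,t}(0)\,\E\chi(S_m^{tx}/t)\big|
\le C\,\E\min\{1,|X_m^{tx}/t|^q\}.
\]
Let $t\to\infty$ and use \eqref{scale} and \eqref{contr}. The right side has a
limit not exceeding $C\rho^{mq/\gamma}|x|^q$. Also $\E\chi(S_m^{tx}/t)$ tends to
$\E\chi(W_1^x+\dots+W_m^x)$, which is within $C\rho^{mq/\gamma}|x|^q$ of
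$h_v(x)$. Thus
\[
\limsup_{t\to\infty}\,\sup_{k\ge m}\big|F_{k,t}(x)-h_v(x)F_{k-m,t}(0)\big|
\le C\rho^{mq/\gamma}|x|^q .
\]
The case $x=0$ of this inequality allows us to replace $F_{k-m,t}(0)$ by
$F_{k,t}(0)$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LT}]
Since $c>0$, we have $a_n\to\infty$. The inequalities
$\P[|X|>a_n]\le1/n<\P[|X|>\theta a_n]$, valid for $0<\theta<1$, and Theorem
\ref{thm:tail} show that $u(a_n)/n\to c$. Put
$\eps_n=\E\min\{1,|X/a_n|^q\}$ and choose $s$ with
$\alpha/2<s<\min\{1,\alpha\}$. Then $\eps_n\le a_n^{-s}\E|X|^s$, so
$n\eps_n^2\to0$.

\medskip

\emph{A scalar recursion.} Write $F_k=F_{k,a_n}$ and
\[
\phi_k=\E F_k(X/a_n),\qquad\lambda_n=\E\big[((\chi-1)h_v)(X/a_n)\big].
\]
Thus $\phi_k$ is the characteristic function at $v$ of the sum of $k$ consecutive
terms of the stationary chain, divided by $a_n$. Conditioning on the first of
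$k+1$ terms gives $\phi_{k+1}=\E(\chi F_k)(X/a_n)$. Therefore
$\phi_{k+1}=(1+\lambda_n)\phi_k+r_k$, where
\[
r_k=\E\big[\big((\chi-1)(F_k-F_k(0)h_v)\big)(X/a_n)\big]
+\lambda_n\big(F_k(0)-\phi_k\big).
\]
We have $|\lambda_n|\le C\eps_n$ and, by \eqref{holder},
$|F_k(0)-\phi_k|\le C\eps_n$. Hence
\[
\sum_{k<n}|r_k|\le n\,\E g_n(X/a_n)+Cn\eps_n^2,\qquad
g_n=|\chi-1|\cdot\frac1n\sum_{k<n}\big|F_k-F_k(0)h_v\big| .
\]
By \eqref{holder}, the $g_n$ are equicontinuous and
$g_n(x)\le C\min\{1,|x|^{1+q}\}$. By Lemma \ref{lem:factor} they tend to $0$
pointwise, hence locally uniformly. Lemma \ref{lem:dom}, applied to $X$, shows
that $\sum_{k<n}|r_k|\to0$.

\medskip

\emph{Convergence.} Let $G=(\chi-1)h_v-i\is v\tau$. Near the origin,
$G(x)=O(|x|)$ if $\alpha<1$, and $G(x)=O(|x|^2)$ if $\alpha\ge1$ (then $q=1$). At
infinity, $G$ is bounded if $\alpha\le1$, and $G(x)=O(|x|)$ if $\alpha>1$. So
\eqref{dom} holds in each case, and
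\[
n\lambda_n-i\is v{d_n}=n\,\E G(X/a_n)\to c^{-1}\is G{\Lambda^1}=C_\alpha(v).
\]
As $n|\lambda_n|^2\to0$, it follows that
$(1+\lambda_n)^ne^{-i\is v{d_n}}\to e^{C_\alpha(v)}$. In particular
$|1+\lambda_n|^j\le C$ for $0\le j\le n$. Solving the recursion with $\phi_0=1$,
we get
\[
|\phi_n-(1+\lambda_n)^n|\le C\sum_{k<n}|r_k|\to0 .
\]
By \eqref{holder}, $\E\chi(S_n^x/a_n)=F_n(x/a_n)=\phi_n+o(1)$. Thus the
characteristic function of $a_n^{-1}S_n^x-d_n$ tends to $e^{C_\alpha(v)}$. The
bounds on $G$ are uniform in $|v|\le1$, so $C_\alpha$ is continuous at $0$, and
L\'evy's theorem gives convergence in law.

Since $h_{tv}(y)=h_v(ty)$ and $\Lambda^1$ is homogeneous,
\[
C_\alpha(tv)=t^\alpha C_\alpha(v)
+\frac ic\int\is v{\tau(ty)-t\tau(y)}\,\Lambda^1(dy).
\]
The last integrand vanishes if $\alpha\ne1$. For $\alpha=1$, use polar coordinates
and $\int_0^\infty\big(\frac1{1+t^2r^2}-\frac1{1+r^2}\big)\frac{dr}r=-\log t$.
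This proves the scaling relations, which show that the limit is $\alpha$-stable.

\medskip

\emph{Nondegeneracy.} Put
$p(x)=1-\Re(\chi h_v)(x)=\E\big[1-\cos\is v{x+W(x)}\big]$. This function is
continuous, and $0\le p(x)\le C\min\{1,|x|^{\min\{2,\gamma\}}\}$, so it is
$\Lambda^1$-integrable. The Markov property gives $h_v(x)=\E(\chi h_v)(W_1^x)$,
whence $\Re G(x)=\E p(W_1^x)-p(x)$ and
\[
c\,\Re C_\alpha(v)=\sum_{k\ge1}\big(\is p{\Gamma_{k+1}}-\is p{\Gamma_k}\big)
=-\is p{\Gamma_1}.
\]
Assume the additional hypotheses, and suppose that $\Re C_\alpha(v)=0$. Then
$p=0$ on $\supp\Gamma_1$. This set is invariant under dilations and contains the
nonzero points of $\Phi[\{0\}\times\supp\sigma_{\Lambda_b}]$, so it contains a
basis $x_1,\dots,x_d$ of $\R^d$. From $p(rx_j)=0$ for all $r>0$ we get
$\is v{x_j+W(x_j)}=0$ a.s.

Each $x_j$ lies in $\supp\Lambda^1$. By \eqref{limit} it is therefore a limit of
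points $y_n/t_n$ with $y_n\in\supp\nu$ and $t_n>0$. Continuity and homogeneity of
$\Phi$ then give $\Phi(Mx_j,0)=Mx_j$ for all $M\in[\supp\mu]$, so
$W_k^{x_j}=A_k\cdots A_1x_j$ a.s. Hence the series
$T=I+\sum_{k\ge1}A_k\cdots A_1$ converges and $T^*v=0$ a.s. But $T=I+T'A_1$,
where $T'=I+\sum_{k\ge2}A_k\cdots A_2$ has the law of $T$. Thus
$v=T^*v-A_1^*(T')^*v=0$.
\end{proof}

\end{document}
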